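\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{question}[prop]{Question}
\DeclareMathOperator{\comp}{comp}

\title[Connected graphs with prescribed covering neighborhoods]{Connected graphs with prescribed local neighborhoods of their universal coverings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the collections of $n$ rooted trees which are the $h$-depth universal covering neighborhoods of a connected, a $2$-edge-connected or a $2$-connected graph, and we construct such graphs in polynomial time. For $k$-connected graphs, the problem is NP-complete as soon as $k\geqslant 3$ and $h\geqslant 2$.
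\end{abstract}

\maketitle

\section{Reconstruction of a connected graph from its universal covering.}

Let $x$ be a vertex of a finite simple graph $G$. The non-backtracking walks starting from $x$ form a tree, in which the children of a walk are its extensions by one step. This tree is the \emph{universal covering} of the component of $x$. The walks of length at most $h$ form a finite rooted tree $U_h(G,x)$, the \emph{$h$-depth universal covering neighborhood} of $x$.

Fix $h\geqslant 1$ and a collection $\mathbf t=(t_1,\dots,t_n)$ of rooted trees of depth at most $h$. A \emph{realization} of $\mathbf t$ is a simple graph $G$ on $[n]$ with $U_h(G,i)\simeq t_i$ for all $i$, and $\mathbf t$ is \emph{graphical} if it has a realization. Bordenave and Coste \cite{BC} characterized the graphical collections. The graph they build may be disconnected, and sometimes it has to be. For example, the degree sequence of the disjoint union of $K_4$ and $K_2$ has a connected realization, while its $2$-depth neighborhoods have none. So their theorem does not say when the $t_i$ come from the universal covering of one connected graph.

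\begin{question}\label{question}
When does $\mathbf t$ have a connected realization? More generally, when does it have a $k$-connected realization?
\end{question}

We answer this question for all $h$ and $k$. There are explicit conditions for $k\leqslant 2$, and the problem is NP-complete for $k\geqslant 3$, except in the classical case $h=1$.

\subsection{Notation.}
Graphs are simple unless they are called multigraphs, and $\comp(G)$ is the number of components of $G$. A graph is $k$-connected if it has more than $k$ vertices and stays connected whenever fewer than $k$ vertices are deleted. A multigraph is $k$-edge-connected if it stays connected whenever fewer than $k$ edges are deleted. A \emph{bridge} is an edge lying on no cycle; deleting it cuts its component into two \emph{sides}.

Rooted trees are taken up to isomorphism. We write $\mathscr T_h$ for the set of those of depth at most $h$, and $(t)_j$ for the tree $t$ truncated at depth $j$. The \emph{branches} of $t$ are the subtrees rooted at the children of its root. The tree $r\oplus s$ is obtained from $r$ by adding $s$ as a new branch.

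\subsection{Related work.}
For $h=1$, the collection $\mathbf t$ is a degree sequence, and Question \ref{question} has a complete answer.

\begin{theorem}[Edmonds \cite{Ed}; Wang, Kleitman \cite{WK}]\label{thm:classical}
Let $d_1\geqslant\dots\geqslant d_n$ be a graphical sequence with sum $2m>0$. For $k\geqslant 2$, it has a $k$-edge-connected realization if and only if $d_n\geqslant k$. For $k\geqslant 1$, it has a $k$-connected realization if and only if $d_n\geqslant k$ and
\[
m-(d_1+\dots+d_{k-1})+\binom{k-1}{2}\geqslant n-k .
\]
\end{theorem}

For $h=2$, the collection $\mathbf t$ is a neighborhood degree list in the sense of Barrus and Donovan \cite{BD}. The result closest to ours is due to \v{C}ibej, Li, Mikl\'os, Nasir and Srikanth \cite{CLMNS}, who determined which of these lists are realized by a forest. They also gave polynomial algorithms for connected graphs of bounded degree with prescribed degrees and neighbor degree sums. Carroll and Isaak \cite{CI} had obtained a similar forest criterion for edge-colored degree sequences. Amanatidis, Green and Mihail \cite{AGM} solved the connected realization problem for joint degree matrices, which only record the number of edges between any two degree classes. For a fixed finite set of local profiles, Ribas Ripoll \cite{RR} proved that the profile counts of connected graphs form a semilinear set. In the present paper, the depth, the degrees and the number of cycles are all unrestricted.

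Our conditions also have relatives in the theory of \emph{detachments}, where the vertices of a multigraph are split into prescribed numbers of pieces. Inequality \eqref{eq:conn} below has the form of Nash-Williams' condition for a connected detachment \cite{NW}. Theorem \ref{thm:2conn} has the same shape as the theorem of Jackson and Jord\'an on non-separable detachments \cite{JJ}: $2$-edge-connectivity, plus one family of inequalities for each vertex. These results do not keep the graph simple, and do not allow one to prescribe which half-edges may be matched. Both constraints matter here: they produce the double stars of Theorem \ref{thm:2edge} and the middle line of \eqref{eq:mu}.

\subsection{Definitions and statement of the main results.}
We use the types of \cite{BC}. An edge at the root of $t_i$ gives a decomposition $t_i=r'\oplus s$, and its \emph{type} is $\tau=(r,s)\in\mathscr T_{h-1}^2$, where $r=(r')_{h-1}$. We put $\tau^{-1}=(s,r)$. Let $d_i^\tau$ be the number of edges of type $\tau$ at the root of $t_i$, and let $V_\tau=\{i: d_i^\tau>0\}$.

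A \emph{color} is a set $\alpha=\{\tau,\tau^{-1}\}$ such that $\tau$ occurs in $\mathbf t$. It is \emph{diagonal} if $\tau=\tau^{-1}$. Otherwise $V_\tau$ and $V_{\tau^{-1}}$ are disjoint (Lemma \ref{lem:inj}). We set
\[
V_\alpha=V_\tau\cup V_{\tau^{-1}},\qquad d_i^\alpha=\sum_{\sigma\in\alpha}d_i^\sigma,\qquad m_\alpha=\frac12\sum_{i=1}^n d_i^\alpha .
\]
An \emph{$\alpha$-graph} is a graph on $V_\alpha$ with degrees $d_i^\alpha$, all of whose edges join $V_\tau$ to $V_{\tau^{-1}}$. In these terms, the theorem of \cite{BC} says that $\mathbf t$ is graphical if and only if there is an $\alpha$-graph for every color $\alpha$. This is decided by the Erd\H os--Gallai and Gale--Ryser inequalities.

For a set $I$ of colors, let $\kappa(I)$ be the number of components of the graph on $[n]$ which is the union of the cliques on the sets $V_\alpha$, $\alpha\in I$.

\begin{theorem}\label{thm:conn}
If $\mathbf t$ is graphical, the least number of components of a realization is
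\[
\max_I\Big(\kappa(I)-\sum_{\alpha\notin I}m_\alpha\Big).
\]
In particular, $\mathbf t$ has a connected realization if and only if it is graphical and
\begin{equation}\label{eq:conn}
\sum_{\alpha\notin I}m_\alpha\geqslant\kappa(I)-1\qquad\text{for every set $I$ of colors.}
\end{equation}
\end{theorem}

When $\sum_\alpha m_\alpha=n-1$, this characterizes the collections of balls of radius $h$ of the trees on $n$ vertices.

We turn to $2$-edge-connectivity. A non-diagonal color $\alpha=\{\tau,\tau^{-1}\}$ is a \emph{double star} if there are $a\in V_\tau$ and $b\in V_{\tau^{-1}}$ with $d_a^\alpha=|V_{\tau^{-1}}|$, $d_b^\alpha=|V_\tau|$, and $d_i^\alpha=1$ for all other $i\in V_\alpha$. Such a color has exactly one $\alpha$-graph. The \emph{skeleton} of $\mathbf t$ is the multigraph built on $[n]$ as follows:
\begin{itemize}
\item for each double star $\alpha$, add the edges of its $\alpha$-graph;
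\item for each other color $\alpha$, add a new vertex $z_\alpha$, joined to each $i\in[n]$ by $d_i^\alpha$ parallel edges.
\end{itemize}

\begin{theorem}\label{thm:2edge}
The collection $\mathbf t$ has a $2$-edge-connected realization if and only if it is graphical and its skeleton is $2$-edge-connected.
\end{theorem}

For $2$-connectivity we must describe the deletion of a vertex $v$. Given a color $\alpha$, let $W_\alpha^v=V_{\tau^{-1}}\setminus\{v\}$ if $v\in V_\tau$ for some $\tau\in\alpha$, and $W_\alpha^v=\emptyset$ if $v\notin V_\alpha$. These are the potential neighbors of $v$ in color $\alpha$. Put
\[
L_\alpha^v=\{i\in W_\alpha^v: d_i^\alpha=1\},\qquad \ell_\alpha^v=|W_\alpha^v|-d_v^\alpha,\qquad m_\alpha^v=m_\alpha-d_v^\alpha .
\]
For a partition $P$ of $[n]\setminus\{v\}$, define $\mu_\alpha^v(P)$ by the first line which applies:
\begin{equation}\label{eq:mu}
\mu_\alpha^v(P)=
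\begin{cases}
0&\text{if $V_\alpha\setminus\{v\}$ meets at most one part,}\\
\min(\ell_\alpha^v,m_\alpha^v)&\text{if $V_\alpha\setminus(L_\alpha^v\cup\{v\})$ meets at most one part,}\\
m_\alpha^v&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:2conn}
Let $n\geqslant 3$. The collection $\mathbf t$ has a $2$-connected realization if and only if it is graphical, its skeleton is $2$-edge-connected, and
\begin{equation}\label{eq:2conn}
\sum_\alpha\mu_\alpha^v(P)\geqslant |P|-1
\end{equation}
for every $v\in[n]$ and every partition $P$ of $[n]\setminus\{v\}$.
\end{theorem}

For $h=1$ there is only one color, and these three theorems reduce to the cases $k\leqslant 2$ of Theorem \ref{thm:classical}. Our last result shows that they are effective, and that no efficiently checkable criterion exists for any higher vertex-connectivity unless $\mathrm P=\mathrm{NP}$. The trees $t_i$ are given explicitly in the input.

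\begin{theorem}\label{thm:complexity}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Given $h$ and $\mathbf t$, one can find in polynomial time a connected realization, or decide that there is none. The same holds for $2$-edge-connected and for $2$-connected realizations.
\item For all fixed $h\geqslant 2$ and $k\geqslant 3$, it is NP-complete to decide whether $\mathbf t$ has a $k$-connected realization.
\item For all fixed $h\geqslant 2$ and $k\geqslant 8$, it is NP-complete to decide whether $\mathbf t$ has a $k$-edge-connected realization.
\end{enumerate}
\end{theorem}

The classification is thus complete for vertex-connectivity. For edge-connectivity, we leave open the values $3\leqslant k\leqslant 7$.

\section{The set of all realizations.}

The first two lemmas are essentially contained in \cite{BC}. The third is the known link between universal coverings and color refinement, see \cite{KV,SSSS}. We prove them in the form that we need.

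\begin{lem}\label{lem:inj}
If $i\in V_\tau$ and $j\in V_{\tau^{-1}}$, then $\tau$ is determined by the pair $((t_i)_{h-1},(t_j)_{h-1})$. In particular, $V_\tau\cap V_{\tau^{-1}}=\emptyset$ unless $\tau=\tau^{-1}$.
\end{lem}

\begin{proof}
Write $\tau=(r,s)$. For $1\leqslant q\leqslant h-1$ we have
\[
(t_i)_q=(r)_q\oplus(s)_{q-1},\qquad (t_j)_q=(s)_q\oplus(r)_{q-1}.
\]
Once $(r)_{q-1}$ and $(s)_{q-1}$ are known, we get $(r)_q$ and $(s)_q$ by removing a known branch from $(t_i)_q$ and from $(t_j)_q$. Induction on $q$ gives the first claim. For the second, take $j=i$ and apply the first to both $\tau$ and $\tau^{-1}$.
\end{proof}

A given pair of vertices can therefore be an edge of an $\alpha$-graph for at most one $\alpha$, which we call the color of that edge.

\begin{lem}\label{lem:union}
The realizations of $\mathbf t$ are exactly the graphs $\bigcup_\alpha G_\alpha$ on $[n]$, where $G_\alpha$ is an $\alpha$-graph for each color $\alpha$.
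\end{lem}

\begin{proof}
For an oriented edge $(i,j)$ of a graph $G$, let $b_q(i,j)$ be the tree of non-backtracking walks from $j$ of length at most $q$ whose first step avoids $i$. In $U_h(G,i)$, the root edge leading to $j$ has type $(b_{h-1}(j,i),b_{h-1}(i,j))$. So an edge has opposite types at its two ends, and every realization is a union of $\alpha$-graphs.

Conversely, let $G$ be such a union. By Lemma \ref{lem:inj}, the $G_\alpha$ are edge-disjoint. Give to $(i,j)$ the type $\tau$ for which $i\in V_\tau$ and $j\in V_{\tau^{-1}}$. The edges leaving a vertex $j$ are then in type-preserving bijection with the root edges of $t_j$. We claim that $b_q(i,j)=(s)_q$ for $q\leqslant h-1$ whenever $(i,j)$ has type $(r,s)$. This is trivial for $q=0$. Let $q\geqslant1$. As $(j,i)$ has type $(s,r)$, we have $t_j=s'\oplus r$ with $(s')_{h-1}=s$. The edges $(j,l)$ with $l\neq i$ correspond to the branches of $s'$, and by induction the trees $b_{q-1}(j,l)$ are these branches truncated at depth $q-1$. Hence $b_q(i,j)=(s')_q=(s)_q$. Taking $q=h-1$, we see that $U_h(G,i)$ and $t_i$ have the same branches.
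\end{proof}

The \emph{cells} of $\mathbf t$ are the classes of indices $i$ having the same tree $(t_i)_{h-1}$.

\begin{lem}\label{lem:cells}\leavevmode
\begin{enumerate}[\upshape(a)]
\item For $q\geqslant1$, we have $U_q(G,x)=U_q(G',y)$ if and only if the neighbors of $x$ in $G$ and those of $y$ in $G'$ have the same multiset of trees $U_{q-1}$.
\item Let $G$ realize $\mathbf t$. A graph $G'$ on $[n]$ realizes $\mathbf t$ if and only if every vertex has as many neighbors in each cell in $G'$ as in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The trees $U_{q-1}$ of the neighbors of $x$ are the balls of radius $q-1$ around the children of the root in $U_q(G,x)$. Conversely, their multiset determines $U_{q-1}(G,x)$, by truncation and induction on $q$. By Lemma \ref{lem:inj} at depth $q$, it then determines the types of the root edges of $U_q(G,x)$, hence its branches.

(b) Necessity follows from (a). For sufficiency, (a) and induction on $q\leqslant h$ give $U_q(G',i)=(t_i)_q$ for all $i$, because $(t_j)_{q-1}$ depends only on the cell of $j$.
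\end{proof}

Let $ab$ and $a'b'$ be edges of color $\{\tau,\tau^{-1}\}$ with four distinct ends, where $a,a'\in V_\tau$ and $b,b'\in V_{\tau^{-1}}$. If $ab'$ and $a'b$ are not edges, we may replace $ab,a'b'$ by $ab',a'b$. This operation is a \emph{switch}. By Lemma \ref{lem:union}, it turns a realization into a realization.

\section{Proof of Theorem \ref{thm:conn}.}

We prove a stronger statement, which will also serve for Theorem \ref{thm:2conn}. Fix a graphical collection $\mathbf t$ with $n\geqslant2$ and a vertex $v$, and drop the superscripts $v$. A \emph{$v$-switch} in a realization $G$ is a switch of one of the following two kinds.
\begin{enumerate}[(S1)]
\item The two edges lie in different components of $G-v$.
\item The edges $vb,a'b'$ are replaced by $vb',a'b$, where $a'b'$ lies in a component of $G-v$ which does not contain $b$.
\end{enumerate}
For two edges of the same color $\alpha$ in these positions, (S1) is always possible, and (S2) is possible as soon as $b'\in W_\alpha$ is not adjacent to $v$.

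\begin{prop}\label{prop:minmax}
As $G$ ranges over the realizations and $P$ over the partitions of $[n]\setminus\{v\}$,
\begin{equation}\label{eq:minmax}
\min_G\comp(G-v)=\max_P\Big(|P|-\sum_\alpha\mu_\alpha(P)\Big).
\end{equation}
From any realization, one can reach the minimum by a sequence of $v$-switches computable in polynomial time.
\end{prop}

We grow a set of edges in layers, starting from the cycles, and then go back down the layers by switches. This strategy is used for forests in \cite{CLMNS}. Here it must also handle the edges at $v$, and produce an optimal partition when it stops.

We first record the effect of a $v$-switch on $G-v$. Only two components are involved. If a removed edge lies on a cycle of $G-v$, its component stays connected after the removal, and all that remains of the other component gets attached to it. Then $\comp(G-v)$ decreases by one, and we call the switch \emph{merging}. Otherwise we call it \emph{neutral}. In a neutral switch of kind (S1), the four sides of two bridges are rejoined in pairs. In one of kind (S2), one side of the bridge $a'b'$ is transferred to the component of $b$. In both cases:
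\begin{equation}\label{eq:neutral}
\parbox{0.8\textwidth}{a neutral switch preserves $\comp(G-v)$, and the two sides of each bridge that it removes from $G-v$ end up in different components.}
\end{equation}

Let $F$ be a set of edges of $G-v$, and let $F_\alpha$ be the set of its edges of color $\alpha$. For each $\alpha$ with $F_\alpha\neq\emptyset$, define the \emph{tied set}
\[
T_\alpha(F)=
\begin{cases}
V_\alpha\setminus\{v\}&\text{if } m_\alpha-d_v^\alpha-|F_\alpha|<\ell_\alpha,\\
V_\alpha\setminus(L_\alpha\cup\{v\})&\text{otherwise.}
\end{cases}
\]
The number $m_\alpha-d_v^\alpha-|F_\alpha|$ counts the edges of color $\alpha$ of $G-v$ outside $F$. Note that the tied sets depend only on $F$ and not on the realization containing it. We say that $F$ is \emph{split} in $G$ if one of its tied sets meets two components of $G-v$.

\begin{lem}\label{lem:local}
Suppose that $F$ is split in $G$. Then, possibly after one neutral switch which removes no edge of $F$, there is a $v$-switch which is merging or removes an edge of $F$.
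\end{lem}

\begin{proof}
Let $T_\alpha(F)$ meet two components. Pick $e\in F_\alpha$, and let $C$ be its component in $G-v$. If another component has an edge of color $\alpha$, switch that edge with $e$. We may thus assume that all edges of color $\alpha$ of $G-v$ lie in $C$.

Take $b\in T_\alpha(F)\setminus C$. The only edge of color $\alpha$ at $b$ is $vb$, so $b\in L_\alpha$. By the definition of $T_\alpha(F)$, fewer than $\ell_\alpha$ edges of color $\alpha$ of $G-v$ lie outside $F$. Let $D$ be the set of the $\ell_\alpha$ vertices of $W_\alpha$ which are not adjacent to $v$. Each of them is an end of an edge of color $\alpha$ in $C$, and any such edge can be switched with $vb$. If one of these edges is in $F$, we are done.

Otherwise, by the pigeonhole principle, some edge $xy\notin F$ of color $\alpha$ has both ends in $D$, and it can be switched with $vb$ in both ways. If $xy$ lies on a cycle of $G-v$, these switches are merging. If it is a bridge, name its ends so that $e$ is on the side of $x$, and replace $vb,yx$ by $vx,yb$. After this neutral switch, $e$ and $yb$ lie in different components, and we switch them.
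\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minmax}]
Let $G$ be a realization and $P$ a partition. At most $\mu_\alpha(P)$ edges of color $\alpha$ of $G-v$ join different parts. This is clear in the first and third cases of \eqref{eq:mu}. In the second case, each such edge has an end in $L_\alpha$. That end has no other edge of color $\alpha$, so it is one of the $\ell_\alpha$ non-neighbors of $v$ in $W_\alpha$, and the bound follows. Therefore $\comp(G-v)\geqslant|P|-\sum_\alpha\mu_\alpha(P)$.

We now show that either equality holds for some $P$, or $\comp(G-v)$ can be lowered by $v$-switches. Let $F_0$ be the set of edges lying on cycles of $G-v$. If $F_j$ is not split in $G$, let $F_{j+1}$ consist of $F_j$ and of all the bridges of $G-v$ which separate two vertices of a same tied set of $F_j$. We stop when $F_j$ is split or $F_{j+1}=F_j$. Every edge of a path either lies on a cycle or separates the ends of the path. So, when $F_j$ is not split,
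\begin{equation}\label{eq:paths}
\text{every path of $G-v$ with both ends in a tied set of $F_j$ is contained in $F_{j+1}$.}
\end{equation}

\emph{First case: we stop with $F_{j+1}=F_j=F$.} Let $P$ be the partition into the components of $([n]\setminus\{v\},F)$, and put $n_\alpha=m_\alpha-d_v^\alpha-|F_\alpha|$. All edges of $G-v$ outside $F$ are bridges, so $\comp(G-v)=|P|-\sum_\alpha n_\alpha$. It remains to see that $\mu_\alpha(P)\leqslant n_\alpha$. This is clear if $F_\alpha=\emptyset$. Otherwise $T_\alpha(F)$ meets at most one part, by \eqref{eq:paths} and because $F$ is not split. If $n_\alpha<\ell_\alpha$, this gives $\mu_\alpha(P)=0$. If $n_\alpha\geqslant\ell_\alpha$, it gives $\mu_\alpha(P)\leqslant\ell_\alpha\leqslant n_\alpha$.

\emph{Second case: we stop with $F_j$ split.} We prove the following by induction on $i\leqslant j$: if a realization $G'$ contains $F_i$ and $F_i$ is split in $G'$, then $\comp(G'-v)$ can be lowered by at most $2i+2$ $v$-switches.

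Apply Lemma \ref{lem:local} to $F_i$ and $G'$. If the last switch is merging, we are done. Otherwise it is neutral, it is applied to a graph containing $F_i$, and it removes an edge of $F_i$. It removes no edge of $F_0$, because $F_0$ is a union of cycles. So there is $i'$ with $0\leqslant i'<i$ such that it removes no edge of $F_{i'}$, but removes some $e\in F_{i'+1}$. By construction and by \eqref{eq:paths}, $e$ lies on a path contained in $F_{i'+1}$ whose ends belong to a same tied set of $F_{i'}$. Just before the switch, this path is present and $e$ is a bridge, so its ends lie on different sides of $e$. By \eqref{eq:neutral}, $F_{i'}$ is split in the new realization, and the induction hypothesis applies.

Taking $i=j$ and $G'=G$, we lower $\comp(G-v)$. Since $j$ is at most the number of edges, this takes polynomial time. After at most $n$ repetitions we are in the first case.
\end{proof}

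\begin{proof}[Proof of Theorem \ref{thm:conn}]
Append to $\mathbf t$ a one-vertex tree, and let $v=n+1$ be the new index. It is isolated in every realization, so the graphs $G-v$ are the realizations of $\mathbf t$. Here $\mu_\alpha(P)$ is $0$ if $V_\alpha$ lies in a part of $P$, and $m_\alpha$ otherwise. Given $P$, the set $I$ of colors with $V_\alpha$ inside a part satisfies $\kappa(I)\geqslant|P|$ and $\sum_{\alpha\notin I}m_\alpha=\sum_\alpha\mu_\alpha(P)$. Given $I$, the partition $P$ into the $\kappa(I)$ components satisfies $\sum_\alpha\mu_\alpha(P)\leqslant\sum_{\alpha\notin I}m_\alpha$. Thus the maximum in \eqref{eq:minmax} equals the maximum in the theorem.
\end{proof}

\section{Proof of Theorems \ref{thm:2edge} and \ref{thm:2conn}.}

\begin{proof}[Proof of Theorem \ref{thm:2edge}]
The skeleton can be obtained from any realization: for each color $\alpha$ which is not a double star, subdivide the edges of color $\alpha$ and identify the new vertices to a single vertex $z_\alpha$. These operations preserve $2$-edge-connectivity, so the condition is necessary.

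For sufficiency, start from the skeleton and replace the vertices $z_\alpha$ by $\alpha$-graphs, one at a time. By Lemma \ref{lem:union}, we end with a realization. Let $H$ be the current multigraph, assumed $2$-edge-connected. We need an $\alpha$-graph $G_\alpha$ such that $J=(H-z_\alpha)+G_\alpha$ is $2$-edge-connected.

Start with any $G_\alpha$. Call \emph{pieces} the vertex sets of the components left when all bridges of $J$ are deleted; each induces a $2$-edge-connected multigraph, possibly a single vertex. Suppose that there are at least two pieces. We show that a switch in $G_\alpha$ lowers their number.

Contracting the pieces gives a forest. So there are two pieces $X,Y$, each left by at most one edge, and we can choose them non-adjacent unless they are the only pieces. The number of edges leaving $X$ in $H$ equals the number leaving $X$ in $J$, plus twice the number of edges of $G_\alpha$ inside $X$. As it is at least $2$, there is an edge $ab$ of $G_\alpha$ inside $X$. Likewise there is an edge $a'b'$ of $G_\alpha$ inside $Y$. Here $\alpha=\{\tau,\tau^{-1}\}$, $a,a'\in V_\tau$ and $b,b'\in V_{\tau^{-1}}$.

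Suppose that some such pair can be switched. Since $J[X]-ab$ and $J[Y]-a'b'$ are connected, after the switch $X\cup Y$ is connected and every edge between $X$ and $Y$ lies on a cycle. Every remaining edge of $J[X]$ still lies on a cycle, because $ab$ can be replaced by a path from $a$ to $b$ through $Y$. The same holds for $J[Y]$. So $X\cup Y$ now induces a $2$-edge-connected multigraph. The other pieces are untouched, and the number of pieces has decreased.

Suppose finally that no such pair can be switched. Then $X$ and $Y$ are adjacent, so they are the only pieces. The unique edge $e$ between them belongs to $G_\alpha$, and $e\in\{ab',a'b\}$ for every choice of $ab$ and $a'b'$. If $\alpha$ were diagonal, exchanging the names $a',b'$ would also give $e\in\{aa',b'b\}$, which is absurd. So $\alpha$ is not diagonal. Up to exchanging $X$ and $Y$, we have $e=a_0b_0$ with $a_0\in X\cap V_\tau$ and $b_0\in Y\cap V_{\tau^{-1}}$. Then $a=a_0$ and $b'=b_0$ for every choice. In other words, $G_\alpha$ consists of $e$, a star centered at $a_0$ inside $X$, and a star centered at $b_0$ inside $Y$. Thus $\alpha$ is a double star, a contradiction.
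\end{proof}

The next lemma allows us to remove the cut vertices one after the other.

\begin{lem}\label{lem:keep}
Let $G'$ be obtained from a $2$-edge-connected realization $G$ by a $v$-switch. Then $G'$ is $2$-edge-connected. If $u\neq v$ and $G-u$ is connected, then so is $G'-u$.
\end{lem}

\begin{proof}
A \emph{lobe} is a subgraph induced by $v$ and one component of $G-v$. Lobes are connected and every cycle lies in a lobe, so lobes are $2$-edge-connected. The removed edges $ab$ and $a'b'$ lie in different lobes $\Lambda$ and $\Lambda'$. As $\Lambda-ab$ and $\Lambda'-a'b'$ are connected, so is $G-ab-a'b'$. Hence $G'$ is connected and neither new edge is a bridge.

Let $x$ be either an edge common to $G$ and $G'$, or a vertex other than $v$ such that $G-x$ is connected. It belongs to only one lobe, so by symmetry assume that it is not in $\Lambda'$. In $G'-x$, the vertices $a'$ and $b'$ are joined by a path of $\Lambda'-a'b'$. If $x\notin\{a,b\}$, this path and the new edges $ab',a'b$ also connect $a$ to $b$. So the ends of every edge of $G-x$ are connected in $G'-x$, and $G'-x$ is connected.
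\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2conn}]
A $2$-connected graph is $2$-edge-connected, so necessity follows from Theorem \ref{thm:2edge} and Proposition \ref{prop:minmax}. Conversely, take a $2$-edge-connected realization $G$ given by Theorem \ref{thm:2edge}. For $v=1,\dots,n$ in turn, use \eqref{eq:2conn} and Proposition \ref{prop:minmax} to make $G-v$ connected by $v$-switches. By Lemma \ref{lem:keep}, the graph stays $2$-edge-connected, and no vertex treated earlier becomes a cut vertex. The final graph is $2$-connected.
\end{proof}

\section{Proof of Theorem \ref{thm:complexity}.}

The types can be computed in polynomial time by testing isomorphism of rooted trees. For each color, an $\alpha$-graph is found, if there is one, by the usual greedy algorithms for degree sequences of graphs and bipartite graphs. The proofs of the last two sections then perform polynomially many switches, each found in polynomial time. They reach the required realization whenever it exists. This proves (i).

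For fixed $h$ and $k$, the problems in (ii) and (iii) are clearly in NP. To prove hardness, we first encode a more flexible problem into neighborhoods of any given depth.

\subsection{Encoding a pattern.}
A \emph{pattern} is a graph $\Gamma$, whose vertices we call \emph{ports}, with two partitions of the ports, one into \emph{classes} and one into \emph{sites}, such that:
\begin{itemize}
\item every site has at least two ports;
\item ports in the same class have the same degree;
\item ports with the same degree have the same multiset of degrees of neighbors.
\end{itemize}
A \emph{rewiring} of $\Gamma$ is a graph $\Gamma'$ on the ports in which every port has as many neighbors in each class as in $\Gamma$.

\begin{lem}\label{lem:encode}
Fix $h\geqslant 2$ and $k\geqslant 3$. From a pattern $\Gamma$, one can compute in polynomial time a graph $B$, containing the ports as an independent set, and a collection $\mathbf t$ of trees of depth at most $h$, such that:
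\begin{enumerate}[\upshape(a)]
\item the components of $B$ are $k$-connected, and their sets of ports are the sites;
\item the realizations of $\mathbf t$ are exactly the graphs $B\cup\Gamma'$, where $\Gamma'$ is a rewiring of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the ports $1,\dots,N$ so that the sites are intervals. Number the classes too, let $\gamma(p)\in[N]$ be the class of $p$, and put $M=2(N^2+k)$. For each port $p$, let $A_0(p)=\{p\}$ and create sets of new vertices $A_1(p),\dots,A_{h+1}(p)$, called layers. The last layer $A_{h+1}(p)$ is shared by all ports of the site of $p$; otherwise the layers are disjoint. Their sizes are
\[
|A_{h-1}(p)|=k+N\gamma(p),\qquad |A_h(p)|=M+p,\qquad |A_j(p)|=k\ \text{ for the other } j\geqslant1 .
\]
In $B$, each $A_j(p)$ is completely joined to $A_{j+1}(p)$. If fewer than $k$ vertices are deleted, every layer with $j\geqslant1$ keeps a vertex, and (a) follows. Let $G=B\cup\Gamma$, let $\mathbf t$ be its collection of $h$-depth neighborhoods, and write $U_q(x)=U_q(G,x)$.

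\emph{Step 1: for $1\leqslant j\leqslant h-1$ and for $j=h+1$, the layer $A_j(p)$ is a cell.} The vertices of a layer have the same neighbors, so they lie in one cell. We must recognize the layer of $x$ from $U_{h-1}(x)$. This tree gives, for each $q\leqslant h-2$, the set of degrees of the vertices within distance $q$ of $x$.

The last layer of a site $S$ has degree $|S|M+\sum_{p\in S}p>2M$. As $\sum_{p\in S}p<M$, this determines the size and the sum of the interval $S$, hence $S$. The layer $A_{h-1}(p)$ has degree $M+p+|A_{h-2}(p)|$. This lies between $M$ and $2M$, and it determines $p$ since the last term does not depend on $p$. All other degrees are less than $M$. This settles $j=h\pm1$. For $1\leqslant j\leqslant h-2$, a vertex belongs to $A_j(p)$ if and only if it is at distance $h-1-j$ from $A_{h-1}(p)$ and has no vertex of degree greater than $2M$ within that distance. Indeed, a shortest path of that length from $A_{h-1}(p)$ either descends to $A_j(p)$, or ends in $A_h(p)$, or visits $A_{h+1}(p)$.

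\emph{Step 2: two ports lie in the same cell if and only if they lie in the same class.} For $h=2$, cells are given by degrees, and the claim holds because $p$ has degree $\deg_\Gamma(p)+k+N\gamma(p)$ with $\deg_\Gamma(p)<N$. Let $h\geqslant3$. Then $p$ has degree $\deg_\Gamma(p)+k$, so we need only compare ports $p,p'$ with the same degree in $\Gamma$. For all such $p,p'$ and all $x\in A_j(p)$, $x'\in A_j(p')$, we claim that:
\begin{itemize}
\item if $j+q\leqslant h-2$, then $U_q(x)=U_q(x')$;
\item if $j+q=h-1$ and $q\geqslant1$, then $U_q(x)=U_q(x')$ if and only if $\gamma(p)=\gamma(p')$.
\end{itemize}
We use induction on $q$, the case $q=0$ being trivial. The neighbors of $x$ outside $A_{j+1}(p)$ are the vertices of $A_{j-1}(p)$ if $j\geqslant1$, and the neighbors of $p$ in $\Gamma$ if $j=0$. By the first claim for $q-1$ and the last condition on patterns, they give the same multiset of trees $U_{q-1}$ as for $x'$. By Lemma \ref{lem:cells}(a), it remains to compare the trees $U_{q-1}$ on $A_{j+1}(p)$ and on $A_{j+1}(p')$. If $j+1\leqslant h-2$, both layers have size $k$ and the induction hypothesis concludes. Otherwise $j+1=h-1$ and $q=1$. Then only the sizes are compared, and they agree exactly when $\gamma(p)=\gamma(p')$. The second claim with $j=0$ is Step 2.

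Now let $G'$ realize $\mathbf t$. In $G$, every vertex is adjacent to all or none of each cell of Step 1. By Lemma \ref{lem:cells}(b), the edges meeting these cells are the same in $G'$ and in $G$. These are all the edges of $B$. Comparing degrees, we get $G'=B\cup\Gamma'$ for a graph $\Gamma'$ on the ports. By Lemma \ref{lem:cells}(b) and Step 2, such a graph realizes $\mathbf t$ if and only if $\Gamma'$ is a rewiring.
\end{proof}

\subsection{Vertex-connectivity.}
We reduce from three-dimensional matching, which is NP-complete \cite{Ka}. We are given disjoint sets $E_1,E_2,E_3$ of size $q$ and $m$ triples in $E_1\times E_2\times E_3$, and we ask whether some of the triples cover each element exactly once. We may assume that every element is in a triple. Put $1^+=2$, $2^+=3$ and $3^+=1$.

The pattern has $k$ ports $u_1,\dots,u_k$, which form one site and one class. For each triple $x$, it has a site $\{p_{x,1},\dots,p_{x,k}\}$. The other classes and the edges are as follows.
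\begin{itemize}
\item For $i\leqslant3$ and $e\in E_i$, the ports $p_{x,i}$ with $x_i=e$ form a class. One of them is joined to $u_i$ and the others to $u_{i^+}$.
\item For each $i\geqslant4$, the ports $p_{x,i}$ form a class, and are all joined to $u_i$.
\end{itemize}
Each $u_i$ has degree $m$ (that is, $q+(m-q)$ for $i\leqslant 3$) and the other ports have degree one, so this is a pattern. In a rewiring, each element $e\in E_i$ \emph{chooses} an arbitrary triple $x$ containing it, the one for which $p_{x,i}$ is joined to $u_i$. These choices determine the rewiring.

The graph $B\cup\Gamma'$ is $k$-connected if and only if the site of every triple is adjacent to all of $u_1,\dots,u_k$. Indeed, if a site misses some $u_i$, the other $k-1$ ports $u_j$ separate it from $u_i$. If not, the component of $B$ of each triple is joined to that of the $u_i$ by $k$ disjoint edges, and all these components are $k$-connected.

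A map sending each $i\in\{1,2,3\}$ to $i$ or to $i^+$ is onto if and only if it fixes all three indices or none. So a $k$-connected realization exists if and only if the choices can be made so that each triple is chosen by all its elements or by none. This is a three-dimensional matching, and (ii) is proved.

\subsection{Edge-connectivity.}
Let $k\geqslant8$. For a union $\mathcal X$ of sites, let $\partial(\mathcal X)$ be the number of edges of $\Gamma'$ leaving it. A cut with fewer than $k$ edges cannot divide a component of $B$. So $B\cup\Gamma'$ is $k$-edge-connected if and only if $\partial(\mathcal X)\geqslant k$ for every nonempty proper union of sites.

Given three distinct sites $X,Z,Y$, a \emph{toggle} $\langle X,Z,Y\rangle$ consists of seven new ports $x,x'\in X$, $y,y'\in Y$ and $z,z',z''\in Z$. They form the classes $\{x,y,z\}$, $\{x',y',z'\}$, $\{z''\}$, and carry the cycle
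\[
x,\ y',\ y,\ x',\ z,\ z'',\ z',\ x .
\]
A rewiring keeps the path $zz''z'$, and puts between the first two classes any bipartite graph with degrees $(2,2,1)$ on both sides. At least three of its five edges join $\{x,y\}$ to $\{x',y'\}$, so at most one of $xx'$ and $yy'$ is missing. We say that the toggle \emph{points to} $X$ if $xx'$ is missing, and to $Y$ if $yy'$ is missing. Each of these two states is possible, and in each the toggle is a cycle of length seven. The number of edges leaving $\{x,x'\}$ is $4$ if the toggle points to $X$ and $2$ otherwise, and similarly for $\{y,y'\}$. A \emph{fixed edge} joins two new ports, each alone in its class; it is present in every rewiring.

We reduce from the satisfiability of formulas in which every clause has three distinct literals and every literal occurs exactly twice. This problem is NP-complete \cite{BKS,Do}. Let $C_1(\lambda),C_2(\lambda)$ be the clauses containing the literal $\lambda$. We take a site $O$, a site $C$ for each clause $C$, and two sites $R_\lambda,S_\lambda$ for each literal. The toggles are
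\[
\theta_0(\lambda)=\langle S_\lambda,O,S_{\neg\lambda}\rangle,\qquad
\theta_1(\lambda)=\langle R_\lambda,O,C_1(\lambda)\rangle,\qquad
\theta_2(\lambda)=\langle S_\lambda,R_\lambda,C_2(\lambda)\rangle,
\]
where $\theta_0(\lambda)$ and $\theta_0(\neg\lambda)$ are one and the same toggle. We add $k-7$ fixed edges from $O$ to each $C$ and to each $R_\lambda$, and $k-5$ fixed edges from $R_\lambda$ to $S_\lambda$. The graph is a disjoint union of cycles and edges, and we obtain a pattern. Write $[\theta\to X]$ for $1$ if $\theta$ points to $X$, and $0$ otherwise. In every rewiring,
\begin{align}
\partial(C)&=k-1+2\,\#\{\text{toggles pointing to }C\},\label{eq:C}\\
\partial(S_\lambda)&=k-1+2\big([\theta_0(\lambda)\to S_\lambda]+[\theta_2(\lambda)\to S_\lambda]\big),\label{eq:S}\\
\partial(R_\lambda\cup S_\lambda)&=k-1+2\big([\theta_0(\lambda)\to S_\lambda]+[\theta_1(\lambda)\to R_\lambda]+[\theta_2(\lambda)\to C_2(\lambda)]\big).\label{eq:RS}
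\end{align}

Suppose that a realization is $k$-edge-connected. Declare $\lambda$ true if $\theta_0(\lambda)$ points to $S_\lambda$. No two opposite literals are declared true, so this extends to an assignment. If $\lambda$ is not declared true, then $\theta_2(\lambda)$ points to $S_\lambda$ by \eqref{eq:S}, and hence $\theta_1(\lambda)$ points to $R_\lambda$ by \eqref{eq:RS}. Thus neither points to a clause. By \eqref{eq:C}, every clause contains a true literal.

Conversely, take a satisfying assignment. For true $\lambda$, let $\theta_0(\lambda)$ point to $S_\lambda$, and let $\theta_1(\lambda),\theta_2(\lambda)$ point to their clauses. For false $\lambda$, let $\theta_1(\lambda)$ point to $R_\lambda$ and $\theta_2(\lambda)$ to $S_\lambda$. The cuts \eqref{eq:C}--\eqref{eq:RS} then have at least $k+1$ edges. Let $\mathcal X$ be any other nonempty union of sites avoiding $O$.

The fixed edges form a tree on the sites, with all multiplicities at least $k-7\geqslant1$. The cuts \eqref{eq:C}--\eqref{eq:RS} are those crossing exactly one edge of this tree, so $\mathcal X$ crosses at least two. Call a toggle \emph{cut} if it has sites both inside and outside $\mathcal X$. Being a cycle, it then contributes at least $2$ to $\partial(\mathcal X)$. There are three cases.
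\begin{itemize}
\item For some $\lambda$, the set $\mathcal X$ contains $R_\lambda$ but not $S_\lambda$. Then $\theta_1(\lambda)$ and $\theta_2(\lambda)$ are cut, and $\partial(\mathcal X)\geqslant(k-7)+(k-5)+4\geqslant k$.
\item For some $\lambda$, it contains $S_\lambda$ but not $R_\lambda$. Then $\theta_0(\lambda)$ and $\theta_2(\lambda)$ are cut, and $\partial(\mathcal X)\geqslant(k-5)+1+4=k$.
\item It never separates $R_\lambda$ from $S_\lambda$. The fixed edges contribute at least $2(k-7)\geqslant k-6$, so it suffices to find three cut toggles. If $\mathcal X$ contains no clause, it contains some $R_\lambda\cup S_\lambda$, and $\theta_0(\lambda),\theta_1(\lambda),\theta_2(\lambda)$ are cut. If it contains a clause $C$, each of the three literals $\lambda$ of $C$ gives a cut toggle: $\theta_1(\lambda)$ if $R_\lambda\subset\mathcal X$, and otherwise whichever of $\theta_1(\lambda),\theta_2(\lambda)$ meets $C$.
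\end{itemize}
The realization is therefore $k$-edge-connected. This proves (iii) and completes the proof of Theorem \ref{thm:complexity}. \qed

\end{document}
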